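\documentclass[10pt]{amsart}

\usepackage{amssymb,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spann}{span}

\begin{document}

\title[The alternative polynomial Daugavet property]{The alternative Daugavet equation for polynomials on complex Banach spaces}
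\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the alternative polynomial Daugavet property of a complex Banach space is decided by the $2$-homogeneous polynomials of finite type, and we characterize it through the complex extreme points of the bidual ball. We then classify the spaces with this property, and those with polynomial numerical index one, in two large classes. Among spaces not containing $\ell_1$ they are exactly the nicely embedded spaces. Among spaces with the Radon-Nikod\'ym property they are exactly the spaces $\ell_\infty^n$. In particular, every infinite-dimensional complex space whose polynomial numerical index of order two equals one contains $c_0$ or $\ell_1$.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

All Banach spaces in this paper are complex and non-zero. We write $\B_X$ and $S_X$ for the closed unit ball and the unit sphere of $X$, $\TT$ for the unit circle, and $\DD$ for the \emph{closed} unit disc. The space $X$ has the \emph{Daugavet property} (\emph{DPr}) \cite{KSSW} when every rank-one operator $T$ on $X$ fulfils
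\begin{equation}\label{DE}\tag{DE}
\|\id_X+T\|=1+\|T\|,
\end{equation}
and it has the \emph{alternative Daugavet property} (\emph{ADP}) \cite{MO} when every such operator fulfils
\begin{equation}\label{aDE}\tag{aDE}
\max_{\omega\in\TT}\|\id_X+\omega T\|=1+\|T\|.
\end{equation}
The first property belongs to spaces like $C[0,1]$ and $L_1[0,1]$. The second is shared by all $C(K)$ and $L_1(\mu)$ spaces and, more generally, by all spaces with numerical index one.

Both equations make sense for a continuous polynomial $P\colon X\longrightarrow X$, and for a bounded holomorphic map from the open unit ball into $X$, if norms are understood as suprema over the ball. Asking \eqref{DE}, respectively \eqref{aDE}, of all polynomials $P$ with $P(\B_X)$ relatively weakly compact defines the \emph{polynomial Daugavet property} and the \emph{alternative polynomial Daugavet property} (\emph{APDP}); see \cite{CGMM,Santos}. The \emph{polynomial numerical index of order $k$} \cite{CGKM} is
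$$
n^{(k)}(X)=\inf\{v(P)\colon P\colon X\longrightarrow X \text{ is $k$-homogeneous},\ \|P\|=1\},
$$
where $v(P)=\sup\{|f(P(x))|\colon x\in S_X,\ f\in S_{X^*},\ f(x)=1\}$. A polynomial satisfies \eqref{aDE} if and only if $v(P)=\|P\|$ \cite[Proposition~1.3]{CGMM}. So $n^{(k)}(X)=1$ means that \emph{all} $k$-homogeneous polynomials on $X$ satisfy \eqref{aDE}.

Cabezas, Mart\'in and Peralta \cite{CMP} showed that on C$^*$-algebras and JB$^*$-triples each of the two linear properties implies its polynomial version. For the DPr, Dantas, Mart\'in and Perreau \cite{DMP} later obtained this implication in every Banach space. No such theorem is possible for the ADP, because the two-dimensional space $\ell_1^2$ has the ADP and fails the APDP \cite{CGMM}. One is left with two questions: what separates the APDP from the ADP, and which spaces have it? The second is closely tied to the problem of describing the complex spaces with $n^{(k)}(X)=1$ for all $k\geq2$, posed by Kadets, Mart\'in and Pay\'a \cite[Problem~43]{KMP}. For spaces with the Radon-Nikod\'ym property (RNP), Lee \cite{Lee} gave a criterion in terms of peak points. To our knowledge, the spaces themselves have been identified only in the presence of a lattice structure. Lee, Mart\'in and Mer\'i \cite{LMM} proved that a space with absolute norm and $n^{(2)}(X)=1$ is $\ell_\infty^n$ if it has the RNP and $c_0(\Lambda)$ if it is Asplund, and Lee and Mart\'in \cite{LM} treated spaces with a $1$-unconditional basis.

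Our first theorem answers the first question for all complex Banach spaces. A scalar polynomial is of \emph{finite type} if it lies in the unital algebra generated by $X^*$. A point $x\in\B_X$ is a \emph{complex extreme point} if $x+\DD v\subseteq\B_X$ forces $v=0$. For $y\in S_X$ and $\eps>0$ we put
$$
Q(y,\eps)=\Bigl\{x\in\B_X\colon \max_{\omega\in\TT}\|x+\omega y\|>2-\eps\Bigr\}.
$$

\begin{theorem}[First main result]\label{thmA}
For a complex Banach space $X$, the following are equivalent:
\begin{enumerate}[$(a)$]
\item $X$ has the APDP.
\item \eqref{aDE} holds for $x\longmapsto q(x)y$ whenever $y\in S_X$ and $q$ is a norm-one $2$-homogeneous polynomial of finite type.
\item For all $y\in S_X$ and $\eps>0$, the weak$^*$ closure of $Q(y,\eps)$ contains every complex extreme point of $\B_{X^{**}}$.
\item \eqref{aDE} holds for every bounded holomorphic map from the open unit ball into $X$ with relatively weakly compact range.
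\end{enumerate}
\end{theorem}

The ADP is condition $(c)$ with real extreme points in place of complex ones. The two kinds of extreme points coincide in a JB$^*$-triple, so the theorem of \cite{CMP} on the ADP is an immediate consequence (Corollary~\ref{cor-real}).

Our second theorem is a classification which assumes no lattice structure. We call $f\in S_{X^*}$ an \emph{atom} if $\CC f$ is an $L$-summand of $X^*$. The space $X$ is \emph{nicely embedded}, in the sense of Werner \cite{Werner}, when $\|x\|=\sup\{|f(x)|\colon f\text{ is an atom}\}$ for all $x\in X$. Uniform algebras and $L_1$-preduals are examples. Recall also that $X$ is \emph{strongly regular} \cite{GGMS} if every non-empty bounded closed convex subset has convex combinations of slices of arbitrarily small diameter. Spaces with the RNP or with the convex point of continuity property are strongly regular.

\begin{theorem}[Second main result]\label{thmB}
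Let $X$ be a complex Banach space which does not contain $\ell_1$ or is strongly regular. Then the following are equivalent:
\begin{enumerate}[$(a)$]
\item $X$ has the APDP.
\item $n^{(2)}(X)=1$.
\item $n^{(k)}(X)=1$ for every $k\in\NN$.
\item \eqref{aDE} holds for every bounded holomorphic map from the open unit ball into $X$.
\item $X$ is nicely embedded.
\end{enumerate}
If $X$ is strongly regular, these conditions hold if and only if $X$ is isometric to $\ell_\infty^n$ for some $n\in\NN$.
\end{theorem}

This solves the problem of Kadets, Mart\'in and Pay\'a for both classes. It also has an isomorphic consequence.

\begin{corollary}\label{corC}
An infinite-dimensional complex Banach space with the APDP, in particular one with $n^{(2)}(X)=1$, contains $c_0$ or $\ell_1$ and fails the RNP.
\end{corollary}

Thus no infinite-dimensional reflexive space can be renormed to have $n^{(2)}(X)=1$. The corresponding question for the linear numerical index, answered for real spaces in \cite{LMP}, is not settled here.

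Let us describe the method. The proof in \cite{DMP} combines the averaging technique of Davie and Gamelin \cite{DG} with Shvydkoy's lemma \cite{Shv}, which says that under the DPr the set $\{x\in\B_X\colon\|x+y\|>2-\eps\}$ is weakly dense in $\B_X$ for all $y\in S_X$ and $\eps>0$. Under $(c)$ we can only approximate complex extreme points, and only up to a rotation that we do not control. Our way around this is an analytic martingale (compare \cite{Edgar}) that starts where a given polynomial is large and converges, in a weak sense, to the closure of the complex extreme points. The unknown rotation is a random variable, so it is almost determined after finitely many steps. At that moment the averaging of \cite{DG,DMP} can be applied. For Theorem~\ref{thmB}, the main new fact is that a functional which is unimodular on the complex extreme points of $\B_{X^{**}}$ is an atom. To produce such functionals we work with open subsets of the closure of the extreme points of $\B_{X^*}$ and with small convex combinations, as is done for the linear theory in \cite{AKMMS}.

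Section~\ref{sec2} relates quadratic polynomials to complex extreme points. Section~\ref{sec3} contains the tools on atoms and on small convex combinations. The main results are proved in Section~\ref{sec4}.

\section{Quadratic polynomials and complex extreme points}\label{sec2}

For $g\in X^*$ and $z\in X^{**}$ we write $g(z)$ for the duality. Polynomials of finite type are regarded as weak$^*$-continuous functions on $\B_{X^{**}}$, which does not change their norm. We denote by $\Sigma(X)$, or just $\Sigma$, the weak$^*$ closure of the set of complex extreme points of $\B_{X^{**}}$.

Classical results used by name can be found in \cite{FHHMZ}. We need the principle of local reflexivity in this form: if $E\subseteq X^{**}$ and $F\subseteq X^*$ are finite-dimensional and $\delta>0$, there is $T\colon E\longrightarrow X$ with $\|T\|\leq1+\delta$ which fixes $E\cap X$ and satisfies $g(Te)=g(e)$ for $e\in E$ and $g\in F$.

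The first lemma produces a disc from a measure which reproduces quadratic polynomials.

\begin{lemma}\label{lem-disc}
Let $x\in\B_{X^{**}}$, and let $\mu$ be a Radon probability measure on $(\B_{X^{**}},w^*)$ such that $\int q\,d\mu=q(x)$ for every finite type polynomial $q$ of degree at most two. Then for each $g\in\B_{X^*}$ there is $v\in X^{**}$ with
$$
x+\DD v\subseteq\B_{X^{**}}\quad\text{and}\quad g(v)=\frac14\int|g(z-x)|^2\,d\mu(z).
$$
\end{lemma}

\begin{proof}
Define $v$ by $h(v)=\frac14\int\overline{g(z-x)}\,h(z-x)\,d\mu(z)$ for $h\in X^*$. By hypothesis,
$$
\int h(z-x)\,d\mu(z)=0\quad\text{and}\quad\int g(z-x)h(z-x)\,d\mu(z)=0\qquad(h\in X^*).
$$
For $\zeta\in\DD$, the function $\psi(z)=1+\frac12\re\bigl(\zeta\,\overline{g(z-x)}\bigr)$ is therefore a probability density for $\mu$, and $\int h(z-x)\psi(z)\,d\mu(z)=\zeta h(v)$. Hence $|h(x+\zeta v)|=\bigl|\int h\psi\,d\mu\bigr|\leq\|h\|$ for every $h\in X^*$.
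\end{proof}

Arenson \cite{Arenson} identified the complex extreme points of a compact convex set with the Choquet boundary of the uniform algebra generated by the affine functions. We need the following variant, in which homogeneous polynomials of degree two suffice.

\begin{proposition}\label{prop-boundary}
Let $X$ be a Banach space.
\begin{enumerate}[$(a)$]
\item $\max_\Sigma|q|=\|q\|$ for every finite type polynomial $q$.
\item Let $\Gamma\subseteq\B_{X^{**}}$ be weak$^*$-closed with $\TT\Gamma=\Gamma$. If $\max_\Gamma|q|=\|q\|$ for every $2$-homogeneous finite type polynomial $q$, then $\Sigma\subseteq\Gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
$(a)$ Let $M=\{z\in\B_{X^{**}}\colon|q(z)|=\|q\|\}$ and let $x$ be an extreme point of the weak$^*$-closed convex hull of $M$. By Milman's theorem, $x\in M$. If $x+\DD v\subseteq\B_{X^{**}}$, the maximum modulus principle gives $x\pm v\in M$, so $v=0$.

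$(b)$ Let $x$ be a complex extreme point of $\B_{X^{**}}$; note that $\|x\|=1$. The Hahn-Banach theorem provides a positive Radon measure $m$ on $\Gamma$ of mass at most one and a Borel function $\theta\colon\Gamma\longrightarrow\TT$ with
$$
\int\theta^2gh\,dm=g(x)h(x)\qquad(g,h\in X^*).
$$
Take $g_n\in\B_{X^*}$ with $g_n(x)\to1$ and put $s_n=\theta g_n$. Then $\int s_ns_k\,dm\to1$ as $n,k\to\infty$. So $m$ is a probability measure, and
$$
\int|s_n-\overline{s_k}|^2\,dm\leq2-2\re\int s_ns_k\,dm\longrightarrow0.
$$
It follows that $(s_n)$ converges in $L_2(m)$ to a real function $s$ with $|s|\leq1$ and $\int s^2\,dm=1$. That is, $s=\pm1$ almost everywhere. Moreover,
$$
\int s\theta h\,dm=\lim_n g_n(x)h(x)=h(x)\qquad(h\in X^*).
$$
Consequently, the Radon probability measure $\mu$ on $\Gamma$ defined by
$$
\int\varphi\,d\mu=\int\varphi\bigl(s(z)\theta(z)z\bigr)\,dm(z)\qquad(\varphi\in C(\Gamma))
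$$
satisfies the hypothesis of Lemma~\ref{lem-disc}. Since $x$ is a complex extreme point, $\int|g(z-x)|^2\,d\mu(z)=0$ for all $g\in X^*$. Thus the support of $\mu$ is $\{x\}$, and $x\in\Gamma$.
\end{proof}

For a non-empty finite set $G\subseteq\B_{X^*}$, consider the seminorm on $X^{**}$ given by $|z|_G^2=\sum_{g\in G}|g(z)|^2$, and let $\dist_G$ be the associated distance. The next lemma will supply the steps of our martingale.

\begin{lemma}\label{lem-step}
Let $x\in X$ with $\|x\|<1$, and let $G\subseteq\B_{X^*}$ be finite and non-empty. Then there is $v\in X$ such that $\|x+\zeta v\|<1$ for all $\zeta\in\DD$ and
$$
|v|_G\geq\frac{\dist_G(x,\Sigma)^2}{8\,|G|}.
$$
\end{lemma}

\begin{proof}
By Proposition~\ref{prop-boundary}$(a)$, evaluation at $x$ is a unital norm-one functional on the finite type polynomials, viewed inside $C(\Sigma)$. So it is represented by a probability measure $\mu$ on $\Sigma$. Some $g\in G$ satisfies $\int|g(z-x)|^2\,d\mu(z)\geq\dist_G(x,\Sigma)^2/|G|$. Let $v_0\in X^{**}$ be given by Lemma~\ref{lem-disc}. By convexity, $\|x+\zeta v_0/2\|\leq(1+\|x\|)/2<1$ for $\zeta\in\DD$. Local reflexivity now gives $v\in X$ with $g(v)=g(v_0)/2$ and $\|x+\zeta v\|<1$ for $\zeta\in\DD$.
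\end{proof}

We finish with a standard translation of the sets $Q(y,\eps)$. From now on, $K$ is the weak$^*$ closure of the set of extreme points of $\B_{X^*}$, with the weak$^*$ topology, and \emph{open subsets of $K$ are always assumed to be non-empty}. For an open set $V\subseteq K$ and $\eps>0$, let
$$
A(V,\eps)=\{x\in\B_X\colon|f(x)|>1-\eps\text{ for some }f\in V\}.
$$

\begin{lemma}\label{lem-local}
Every set $A(V,\eps)$ contains a set $Q(y,\delta)$, and every set $Q(y,\eps)$ contains a set $A(V,\delta)$.
\end{lemma}

\begin{proof}
The set $V$ contains an extreme point of $\B_{X^*}$. By Choquet's lemma, there are $y\in S_X$ and $0<\delta<\eps$ with $\{f\in K\colon\re f(y)>1-\delta\}\subseteq V$. If $x\in\B_X$ and $\|\omega x+y\|>2-\delta$ with $\omega\in\TT$, take an extreme point $f$ at which this norm is attained. Then $f\in V$ and $|f(x)|>1-\delta$. For the second statement, take $\delta=\eps/2$ and $V=\{f\in K\colon\re f(y)>1-\delta\}$.
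\end{proof}

\section{Atoms and small convex combinations}\label{sec3}

By definition, $f\in S_{X^*}$ is an atom when there is $a_f\in X^{**}$ with $f(a_f)=1$ and
$$
\|g\|=|g(a_f)|+\|g-g(a_f)f\|\qquad(g\in X^*).
$$
By duality, we then have
\begin{equation}\label{eq-M}
\|z+\lambda a_f\|=\max\bigl\{|f(z)+\lambda|,\ \|z-f(z)a_f\|\bigr\}\qquad(z\in X^{**},\ \lambda\in\CC).
\end{equation}
In particular, $\|z-f(z)a_f\|\leq\|z\|$. Since $L$-projections commute \cite[Theorem~I.1.10]{HWW}, pairwise linearly independent atoms $f_1,\ldots,f_n$ satisfy
\begin{equation}\label{eq-L}
\Bigl\|\sum_i\lambda_if_i\Bigr\|=\sum_i|\lambda_i|\quad\text{and}\quad\sum_i|g(a_{f_i})|\leq\|g\|\qquad(\lambda_i\in\CC,\ g\in X^*).
\end{equation}

It is clear from \eqref{eq-M} that an atom is unimodular on $\Sigma$. The converse is the key to the classification.

\begin{proposition}\label{prop-atom}
If $f\in S_{X^*}$ and $|f(z)|=1$ for every $z\in\Sigma(X)$, then $f$ is an atom.
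\end{proposition}

\begin{proof}
Let $E\subseteq X^*$ be a finite-dimensional subspace containing $f$. We first observe that
\begin{equation}\label{eq-fd}
|u(f)|=1\quad\text{for every complex extreme point $u$ of $\B_{E^*}$}.
\end{equation}
Indeed, let $z$ be an extreme point of the weak$^*$-compact convex set of extensions of $u$ in $\B_{X^{**}}$. If $z+\DD v\subseteq\B_{X^{**}}$, then $v$ vanishes on $E$. So $z\pm v$ also extend $u$, and $v=0$. Hence $z\in\Sigma$.

\emph{Step 1: the nearest point map.} Suppose that $\|g\|=\dist(g,\CC f)=1$. Let $E=\spann\{f,g\}$ and $F=\{u\in\B_{E^*}\colon u(g)=1\}$. The map $u\longmapsto u(f)$ identifies $F$ with a compact convex set $F'\subseteq\DD$, and $0\in F'$ by the Hahn-Banach theorem. A disc in $\B_{E^*}$ centred at a point of $F$ lies in $F$, by the maximum modulus principle. So every boundary point of $F'$ in $\CC$ comes from a complex extreme point of $\B_{E^*}$, and belongs to $\TT$ by \eqref{eq-fd}. This forces $F'=\DD$. Therefore $\|g+\lambda f\|=1+|\lambda|$ for all $\lambda\in\CC$.

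It follows that every $g\in X^*$ has a unique nearest point $a(g)f$ in $\CC f$ and that, with $r(g)=\dist(g,\CC f)$,
\begin{equation}\label{eq-semi}
\|g\|=r(g)+|a(g)|.
\end{equation}
Clearly $a(\lambda g)=\lambda a(g)$, $a(g+\lambda f)=a(g)+\lambda$ and $r(g+\lambda f)=r(g)$. The map $a$ is Lipschitz, because
$$
|a(h)-a(g)|=\|h-a(g)f\|-r(h)\leq\|h-g\|+r(g)-r(h)\leq2\|h-g\|.
$$
It only remains to prove that $a$ is linear.

\emph{Step 2: the Cauchy-Riemann equations.} Fix a subspace $E\ni f$ of finite dimension at least two. By Rademacher's theorem, the restrictions of $r$ and $a$ to $E$ are real-differentiable at almost every $g\in E\setminus\CC f$. Fix such a point, and let $r'$ and $a'$ be the two derivatives. They do not change if we translate $g$ along $\CC f$, so we may assume that $a(g)=0$. By \eqref{eq-semi}, the one-sided derivative of the norm at $g$ in the direction $h\in E$ is $r'(h)+|a'(h)|$.

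Let $u\in E^*$ be determined by $\re u=r'$. Then $\|u\|\leq1$, $u(g)=r(g)=\|g\|$ and $u(f)=0$. By \eqref{eq-fd}, there is $w\in E^*\setminus\{0\}$ with $u+\DD w\subseteq\B_{E^*}$, and necessarily $w(g)=0$. So every $u+\zeta w$ with $\zeta\in\DD$ supports the norm at $g$. Hence $\re(u+\zeta w)(h)\leq r'(h)+|a'(h)|$, which gives
$$
|w(h)|\leq|a'(h)|\qquad(h\in E).
$$
Since $a'(\lambda f)=\lambda$, the vector $h-a'(h)f$ lies in the kernel of $a'$, and so $w(h)=a'(h)w(f)$. As $w\neq0$, we conclude that $a'=w/w(f)$ is complex-linear.

Thus $a|_E$ is a Lipschitz function which satisfies the Cauchy-Riemann equations almost everywhere, hence in the sense of distributions. By Weyl's lemma it is entire. Being homogeneous of degree one, it is linear.
\end{proof}

Step~1 only says that $\CC f$ is a semi-$L$-summand. That alone does not make $a$ linear, even over the complex field; see \cite{Behrends}.

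The next two results describe what atoms do for $X$. They rest on the same use of local reflexivity, which is familiar in this subject (compare \cite{MRZ}).

\begin{lemma}\label{lem-c0}
If $X^*$ contains infinitely many pairwise linearly independent atoms, then $X$ contains $c_0$.
\end{lemma}

\begin{proof}
Let $(f_n)$ be a sequence of such atoms, put $a_n=a_{f_n}$, and let $f$ be a weak$^*$ cluster point of $(f_n)$. By \eqref{eq-L}, $f(a_n)\to0$. We construct $x_k\in X$ with
$$
\|x_k\|\geq1,\qquad|f(x_k)|<2^{-k},\qquad M_k:=\max_{\zeta_i\in\DD}\Bigl\|\sum_{i\leq k}\zeta_ix_i\Bigr\|<3.
$$
Given $x_1,\ldots,x_{k-1}$, choose $n$ with $\sum_{i<k}|f_n(x_i)|<1$ and $|f(a_n)|<2^{-k}$. By \eqref{eq-M}, $\|\sum_{i<k}\zeta_ix_i+\zeta_ka_n\|\leq\max\{2,M_{k-1}\}<3$, where $M_0=0$. Local reflexivity replaces $a_n$ by $x_k\in X$ with $f_n(x_k)=1$, $f(x_k)=f(a_n)$ and $M_k<3$. The series $\sum x_k$ is weakly unconditionally Cauchy and divergent, so the Bessaga-Pe\l czy\'nski theorem applies.
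\end{proof}

\begin{proposition}\label{prop-nice}
If $X$ is nicely embedded, then every bounded holomorphic map $\Phi$ from the open unit ball into $X$ satisfies \eqref{aDE}.
\end{proposition}

\begin{proof}
Given $\eps>0$, take $x$ with $\|x\|<1$ and an atom $f$ with $|f(\Phi(x))|>\|\Phi\|-\eps$. Let $\max\{\|x\|,1-\eps\}<t<1$. By \eqref{eq-M}, $\|x+(\zeta-f(x))a_f\|\leq t$ for $|\zeta|\leq t$. Local reflexivity gives $e\in X$ such that $f(e)=1$ and $x_\zeta=x+(\zeta-f(x))e$ lies in the open unit ball for $|\zeta|\leq t$. By the maximum modulus principle, $|f(\Phi(x_\zeta))|>\|\Phi\|-\eps$ for some $\zeta$ with $|\zeta|=t$. Since $f(x_\zeta)=\zeta$, we get $\max_{\omega\in\TT}\|x_\zeta+\omega\Phi(x_\zeta)\|>1+\|\Phi\|-2\eps$.
\end{proof}

We turn to convex combinations. Let $U_1,\ldots,U_r$ be subsets of a Banach space $Y$, and suppose that the convex combination $\sum_i\lambda_iU_i$ has diameter at most $\eta$. Then
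\begin{equation}\label{eq-small}
\sum_i\lambda_i|\varphi(u_i-u_i')|\leq4\eta\qquad(u_i,u_i'\in U_i,\ \varphi\in\B_{Y^*}).
\end{equation}
This holds because $\|\sum_{i\in J}\lambda_i(u_i-u_i')\|\leq\eta$ for every set of indices $J$, while $\sum_i|t_i|\leq4\max_J|\sum_{i\in J}t_i|$ for complex numbers $t_i$.

We will use Bourgain's lemma \cite[Lemma~II.1]{GGMS}: every non-empty relatively weakly open subset of a bounded closed convex set contains a convex combination of slices. We will also use the Rosenthal-Dor theorem \cite{Dor}: if $X$ does not contain $\ell_1$, every bounded sequence in $X$ has a weakly Cauchy subsequence. The following consequence of the latter is a form of a result of Bourgain (see \cite[Chapter~VI]{GGMS}). We include its proof for completeness.

\begin{lemma}\label{lem-average}
Suppose that $X$ does not contain $\ell_1$. Given an open set $W\subseteq K$ and $\eta>0$, there are open sets $W_1,\ldots,W_r\subseteq W$ such that $\frac1r(W_1+\cdots+W_r)$ has norm diameter at most $\eta$.
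\end{lemma}

\begin{proof}
Otherwise we can choose inductively $x_n\in\B_X$ and open sets $W_s$, indexed by finite sequences of zeros and ones, with $W_\emptyset=W$ and $W_{s0},W_{s1}\subseteq W_s$, such that
$$
\frac1{2^{n-1}}\sum_{|s|=n-1}\Bigl(\inf_{f\in W_{s0}}\re f(x_n)-\sup_{f\in W_{s1}}\re f(x_n)\Bigr)>\eta
$$
and $f\longmapsto\re f(x_n)$ oscillates less than $\eta/2$ on each $W_t$ with $|t|=n$. Pick $f_t\in W_t$ and let $\mu_N=2^{-N}\sum_{|t|=N}\delta_{f_t}$. Let $k<n\leq N$. Pairing $f_{s0t}$ with $f_{s1t}$, where $|s|=n-1$ and $|t|=N-n$, we obtain $\int|f(x_n-x_k)|\,d\mu_N(f)\geq\eta/4$. The same inequality then holds, for all $k<n$, for a weak$^*$ cluster point of $(\mu_N)$ in $C(K)^*$. By dominated convergence, $(x_n)$ has no weakly Cauchy subsequence, a contradiction.
\end{proof}

\section{Main results}\label{sec4}

We begin with the result that passes from complex extreme points to arbitrary polynomials, which need not be weakly continuous on the ball.

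\begin{theorem}\label{thm-key}
Suppose that $X$ satisfies condition $(c)$ of Theorem~\ref{thmA}. Then
$$
\sup\{|p(x)|\colon x\in A(V,\eps)\}=\|p\|
$$
for every scalar polynomial $p$ on $X$, every open set $V\subseteq K$ and every $\eps>0$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem-local},
\begin{equation}\label{eq-hyp}
\Sigma\subseteq\overline{A(W,\eps)}^{\,w^*}\quad\text{for every open set }W\subseteq K.
\end{equation}
In particular $A(V,\eps)\neq\emptyset$, so we may assume that $\|p\|=1$ and that $p$ has degree $d\geq1$. Let $\widehat p_k$ be the symmetric $k$-linear form associated with the $k$-homogeneous part of $p$. Fix $0<\eta<1$. After rotating $p$, take $x_0\in X$ with $\|x_0\|<1$ and $\re p(x_0)>1-\eta$.

Let $\xi_1,\xi_2,\ldots$ be independent random variables, uniformly distributed on the roots of unity of order $d+1$. Let $\F_n$ be the finite algebra generated by $\xi_1,\ldots,\xi_n$, with $\F_0$ trivial. Fix a map $\kappa\colon\NN\longrightarrow\NN$ with $\kappa(n)\leq n$ which takes every value infinitely often.

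\emph{Step 1: the construction.} We choose inductively non-empty finite sets $G_1\subseteq G_2\subseteq\cdots\subseteq\B_{X^*}$, open sets $V=V_0\supseteq V_1\supseteq\cdots$, finite sets $Z_n\subseteq\B_X$, and $\F_{n-1}$-measurable $X$-valued random variables $v_n$. With $x_n=x_{n-1}+\xi_nv_n$, we require the following.
\begin{enumerate}[(i)]
\item The span of $G_n$ contains every functional $\widehat p_k(b_1,\ldots,b_{k-1},\cdot)$, $1\leq k\leq d$, in which each $b_i$ is a point of $Z_1\cup\cdots\cup Z_{n-1}$ or a value of one of $x_0,\ldots,x_{n-1}$.
\item $\re f(z)>1-\eps$ for all $f\in V_n$ and $z\in Z_n$, and $\dist_{G_n}(\sigma,\TT Z_n)<1/n$ for all $\sigma\in\Sigma$.
\item $\|x_n\|<1$ and $|v_n|_{G}\geq\dist_{G}(x_{n-1},\Sigma)^2/(8|G|)$, where $G=G_{\kappa(n)}$.
\end{enumerate}
Condition (i) involves finitely many functionals. For (iii), apply Lemma~\ref{lem-step} to each of the finitely many values of $x_{n-1}$. For (ii), take a finite $\frac1{2n}$-net $\sigma_1,\ldots,\sigma_r$ of $\Sigma$ for $|\cdot|_{G_n}$. By \eqref{eq-hyp}, there is $z_1\in\B_X$ with $\dist_{G_n}(\sigma_1,\TT z_1)<\frac1{2n}$ such that $\{f\in V_{n-1}\colon\re f(z_1)>1-\eps\}$ is non-empty. Repeat the argument with this open set and $\sigma_2$, and so on. After $r$ steps we have $Z_n=\{z_1,\ldots,z_r\}$ and $V_n$.

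Let $C$ be the convex hull of $\bigcup_nZ_n$. As the sets $V_n$ decrease, (ii) gives
\begin{equation}\label{eq-C}
\TT C\subseteq A(V,\eps).
\end{equation}
Let $N\subseteq X^*$ be the linear span of $\bigcup_nG_n$, and let $\rho\colon X^{**}\longrightarrow N^*$ be the restriction map. The weak$^*$ closure $D$ of $\rho(C)$ is a compact convex subset of the compact metrizable space $(\B_{N^*},w^*)$. By (ii), $\rho(\Sigma)\subseteq\TT D$.

\emph{Step 2: the limit of the martingale.} For $g\in\bigcup_nG_n$, the sequence $(g(x_n))$ is a bounded martingale, so it converges almost surely. Hence $\rho(x_n)$ converges weak$^*$ almost surely to a random element $u$ of $\B_{N^*}$, and
\begin{equation}\label{eq-cond}
g(x_n)=\EE[u(g)\mid\F_n]\qquad(g\in N).
\end{equation}
Also $|v_n|_{G_k}=|x_n-x_{n-1}|_{G_k}\to0$ almost surely, for each $k$. Using (iii) along the indices with $\kappa(n)=k$, we see that $u$ almost surely agrees on $G_k$ with a point of $\Sigma$. By compactness, $u\in\rho(\Sigma)\subseteq\TT D$ almost surely.

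\emph{Step 3: fixing the rotation.} Cover $\TT$ by finitely many closed arcs $I_j$ of length at most $\eta$. Up to a null set, partition the probability space into events $E_j$ such that $u\in I_jD$ on $E_j$. By L\'evy's zero-one law, $\PP(E_j\mid\F_n)$ converges almost surely to the indicator function of $E_j$. So there is $n$ such that
$$
\PP\Bigl(\max_j\PP(E_j\mid\F_n)>1-\eta\Bigr)>\frac12.
$$
On the other hand, the mean of a polynomial of degree at most $d$ over the roots of unity of order $d+1$ is its value at zero. Hence $\EE\,p(x_n)=p(x_0)$, and Markov's inequality applied to $1-\re p(x_n)$ gives $\PP(\re p(x_n)>1-2\eta)>1/2$. We can therefore find an event $E\in\F_n$ of positive probability, on which $x_n$ has a constant value $x$, and an index $j$, such that
$$
\re p(x)>1-2\eta\quad\text{and}\quad\PP(E_j\mid E)>1-\eta.
$$

Fix $\omega\in I_j$. For $g\in\B_N$, put $h(g)=\sup_{c\in C}\re g(\omega c)$. We have $\re u(g)\leq h(g)+\eta$ on $E_j$, and $\re u(g)\leq h(g)+2$ everywhere. So \eqref{eq-cond} yields $\re g(x)\leq h(g)+3\eta$. Since $C$ is convex, the Hahn-Banach theorem shows that for every finite-dimensional subspace $F\subseteq N$ there is $c\in C$ with
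\begin{equation}\label{eq-approx}
|g(\omega c-x)|\leq4\eta\|g\|\qquad(g\in F).
\end{equation}

\emph{Step 4: averaging.} This step follows \cite{DG,DMP}. Fix $L\in\NN$. We use \eqref{eq-approx} to choose successively $c_1,\ldots,c_L\in C$ such that the vectors $e_i=\omega c_i-x$ satisfy
$$
|\widehat p_k(x,\ldots,x,e_{i_1},\ldots,e_{i_r})|\leq2\eta\,2^r\|\widehat p_k\|\qquad(1\leq r\leq k\leq d,\ i_1<\cdots<i_r\leq L).
$$
This is possible because the functional $\widehat p_k(x,\ldots,x,e_{i_1},\ldots,e_{i_{r-1}},\cdot)$ belongs to $N$, by (i) and multilinearity, and has norm at most $2^{r-1}\|\widehat p_k\|$. Let $e=\frac1L\sum_ie_i$. The proportion of $r$-tuples in $\{1,\ldots,L\}^r$ with a repeated entry is at most $d^2/L$. Expanding $p(x+e)$, we get
$$
|p(x+e)-p(x)|\leq\Bigl(2\eta+\frac{d^2}L\Bigr)\sum_{k=1}^d\sum_{r=1}^k\binom kr2^r\|\widehat p_k\|\leq\Bigl(2\eta+\frac{d^2}L\Bigr)\sum_{k=1}^d3^k\|\widehat p_k\|.
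$$
Now $x+e=\omega\frac1L\sum_ic_i$ belongs to $A(V,\eps)$ by \eqref{eq-C}, and $\re p(x)>1-2\eta$. Letting $L\to\infty$ and then $\eta\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The implications $(d)\Rightarrow(a)\Rightarrow(b)$ are clear.

$(b)\Rightarrow(c)$. Let $q$ and $y$ be as in $(b)$ and let $0<\delta<\min\{1,\eps/2\}$. There are $x\in\B_X$ and $\omega\in\TT$ with $\|x+\omega q(x)y\|>2-\delta$. Then $|q(x)|>1-\delta$ and $x\in Q(y,2\delta)\subseteq Q(y,\eps)$. So Proposition~\ref{prop-boundary}$(b)$ applies to the weak$^*$ closure of $Q(y,\eps)$.

$(c)\Rightarrow(d)$. Let $\Phi\neq0$ be as in $(d)$, and let $0<\eps<\min\{1,\|\Phi\|\}$. The closed absolutely convex hull $W$ of the range of $\Phi$ is weakly compact, so it is the closed convex hull of its denting points. Hence there are $w\in W$ with $\|w\|>\|\Phi\|-\eps$, $g\in X^*$ and $\alpha\in\RR$ such that the slice $S=\{w'\in W\colon\re g(w')>\alpha\}$ contains $w$ and has diameter less than $\eps$. Then $\|g\circ\Phi\|>\alpha$. Choose $1-\eps<t<1$ with $\sup_{x\in\B_X}|g(\Phi(tx))|>\alpha$.

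By the Cauchy estimates, $x\longmapsto g(\Phi(tx))$ is a uniform limit of polynomials on $\B_X$. So Theorem~\ref{thm-key} and Lemma~\ref{lem-local} give $x\in Q(w/\|w\|,\eps)$ with $|g(\Phi(tx))|>\alpha$. Take $\theta\in\TT$ with $\theta\Phi(tx)\in S$. Take also $\omega\in\TT$ and $f\in\B_{X^*}$ with $\re f(x)>1-\eps$ and $\re f(\omega w)>(1-\eps)\|w\|$. Then
$$
\|tx+\omega\theta\Phi(tx)\|\geq(1-\eps)^2+(1-\eps)(\|\Phi\|-\eps)-\eps,
$$
and $\eps$ is arbitrarily small.
\end{proof}

As a first application we recover \cite[Theorem~1.2$(b)$]{CMP}, without using the strong$^*$ topology or any spectral theory.

\begin{corollary}\label{cor-real}
Suppose that every complex extreme point of $\B_{X^{**}}$ is a weak$^*$ limit of real extreme points. If $X$ has the ADP, then it has the APDP. This applies to every JB$^*$-triple.
\end{corollary}

\begin{proof}
The argument for $(b)\Rightarrow(c)$, with linear functionals in place of $q$, shows that $Q(y,\eps)$ is norming for $X^*$. Being invariant under rotations, it has weak$^*$-closed convex hull $\B_{X^{**}}$. By Milman's theorem its weak$^*$ closure contains the real extreme points, so $(c)$ holds. Finally, the bidual of a JB$^*$-triple is a JB$^*$-triple \cite{Dineen}, and the real and complex extreme points of the ball of a JB$^*$-triple coincide \cite[Proposition~3.5]{KU}.
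\end{proof}

The \emph{super alternative Daugavet property} of \cite{LLMPR} requires the weak closure of each set $Q(y,\eps)$ to contain $S_X$. Since every norm-one point of $X^{**}$ lies in the weak$^*$ closure of $S_X$, condition $(c)$ gives the following.

\begin{corollary}\label{cor-super}
The super alternative Daugavet property implies the APDP. The two properties are equivalent if every point of $S_{X^{**}}$ is a complex extreme point of $\B_{X^{**}}$.
\end{corollary}

We now turn to the classification. For a scalar polynomial $p$, write $s(p)=\sup_{\B_X}\re p$. As $t\to+\infty$, the functions $|t+p|-t$ converge to $\re p$ uniformly on $\B_X$. So, if $X$ has the APDP, Theorem~\ref{thm-key} gives
\begin{equation}\label{eq-re}
\sup\{\re p(x)\colon x\in A(V,\eps)\}=s(p)
\end{equation}
for every $p$, every open set $V\subseteq K$ and every $\eps>0$.

\begin{theorem}\label{thm-SR}
If $X$ is strongly regular and has the APDP, then $X$ is isometric to $\ell_\infty^n$ for some $n\in\NN$.
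\end{theorem}

\begin{proof}
Let $f$ be an extreme point of $\B_{X^*}$. We show that $f$ is an atom. Fix a finite type polynomial $q$ and $\eta>0$. Let $C$ be the closed convex hull of $\{(x,\re q(x))\colon x\in\B_X\}$ in the real space $X\times\RR$, and let
$$
C_0=\{(x,t)\in C\colon t>s(q)-\eta\}.
$$
By strong regularity, the projection of $C_0$ to $X$ has a convex combination of slices of diameter less than $\eta$. The preimages of these slices in $C_0$ are non-empty and relatively weakly open in $C$. By Bourgain's lemma and the convexity of $C_0$, there is a convex combination $\sum_{i=1}^r\lambda_iS_i\subseteq C_0$ of slices of $C$ whose projection to $X$ has diameter less than $\eta$.

Each set $U_i=\{x\in\B_X\colon(x,\re q(x))\in S_i\}$ is non-empty and of the form $\{x\in\B_X\colon\re p_i(x)>\alpha_i\}$ for a polynomial $p_i$. By \eqref{eq-re}, it meets every set $A(V,\eta)$. Fix $x_i\in U_i$ and let
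$$
V_0=\{h\in K\colon|h(x_i)-f(x_i)|<\eta\text{ for all }i\}.
$$
Choose successively $x_i'\in U_i$ and open sets $V_i\subseteq V_{i-1}$ such that $|h(x_i')|>1-\eta$ for $h\in V_i$. Applying \eqref{eq-small} to some $h\in V_r$, we obtain $\sum_i\lambda_i(1-|f(x_i)|)\leq6\eta$. The inclusion in $C_0$ gives $\sum_i\lambda_i(s(q)-\re q(x_i))<\eta$. So, for some $i$,
$$
\bigl(1-|f(x_i)|\bigr)+\bigl(s(q)-\re q(x_i)\bigr)<7\eta,
$$
and both summands are non-negative. Letting $\eta\to0$, we find $z\in\B_{X^{**}}$ with $|f(z)|=1$ and $\re q(z)=s(q)$. As $q$ was arbitrary, Proposition~\ref{prop-boundary}$(b)$ applies to $\Gamma=\{z\in\B_{X^{**}}\colon|f(z)|=1\}$. Thus $f$ is an atom by Proposition~\ref{prop-atom}.

A strongly regular space does not contain $c_0$, since all convex combinations of slices of $\B_{c_0}$ have diameter two. By Lemma~\ref{lem-c0}, $\B_{X^*}$ has only finitely many extreme points up to rotations. The Krein-Milman theorem and \eqref{eq-L} now show that $X^*$ is isometric to some $\ell_1^n$.
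\end{proof}

For spaces not containing $\ell_1$, not every extreme point of $\B_{X^*}$ need be an atom, and a different argument is required. We first extend \eqref{eq-re} to several open sets.

\begin{lemma}\label{lem-simult}
Suppose that $X$ has the APDP. Given a scalar polynomial $p$, open sets $W_1,\ldots,W_r\subseteq K$ and $\eta>0$, there are $x\in\B_X$ and $h_i\in W_i$ such that $\re p(x)>s(p)-\eta$ and $|h_i(x)|>1-\eta$ for all $i$.
\end{lemma}

\begin{proof}
By \eqref{eq-re}, there are $h_1\in W_1$ and $\omega_1\in\TT$ with $s(p+\omega_1h_1)>s(p)+1-\eta/r$. Apply the same argument to $p+\omega_1h_1$ and $W_2$, and so on. We arrive at $x\in\B_X$ with $\re\bigl(p+\sum_i\omega_ih_i\bigr)(x)>s(p)+r-\eta$, and this $x$ works.
\end{proof}

The next result is a weak form of Urysohn's lemma. For a tuple $\mathbf V=(V_1,\ldots,V_m)$ of open subsets of $K$, let $R(\mathbf V)\subseteq\DD^m$ be the closure of
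$$
\{(f_1(x),\ldots,f_m(x))\colon x\in\B_X,\ f_j\in V_j\}.
$$

\begin{lemma}\label{lem-urysohn}
Suppose that $X$ has the APDP and does not contain $\ell_1$. If the sets $\TT\overline{V_1},\ldots,\TT\overline{V_m}$ are pairwise disjoint, then $R(\mathbf V)=\DD^m$.
\end{lemma}

\begin{proof}
Write $\mathbf W\leq\mathbf V$ when $W_j\subseteq V_j$ for all $j$, and $\mathbf f\in\mathbf W$ when $f_j\in W_j$ for all $j$. The set $R(\mathbf W)$ decreases with $\mathbf W$. We can choose $\mathbf V\geq\mathbf V^1\geq\mathbf V^2\geq\cdots$ such that
$$
R(\mathbf V^n)\subseteq R(\mathbf W)+\tfrac1n\DD^m\quad\text{for all }\mathbf W\leq\mathbf V^n,
$$
since otherwise repeated shrinking would produce an infinite $\frac1n$-separated sequence in $\DD^m$. The compact sets $R(\mathbf V^n)$ decrease to a compact, rotation invariant set $R$, and so converge to it in the Hausdorff distance. By construction:
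\begin{itemize}
\item[$(*)$] If $w\in R$ and $\mathbf W\leq\mathbf V^n$, there are $x\in\B_X$ and $\mathbf W'\leq\mathbf W$ such that $\|\mathbf f(x)-w\|_\infty<2/n$ for \emph{all} $\mathbf f\in\mathbf W'$.
\end{itemize}
Applying $(*)$ twice in succession shows that a convex combination of two points of $R$ is within $2/n$ of $R(\mathbf V^n)$ for every $n$. So $R$ is convex. It is therefore the unit ball of a norm on $Y=\spann R$.

We claim that, for every polynomial $q$ on $\CC^m$, the maximum $M$ of $\re q$ over $R$ is attained on $R\cap\TT^m$. Fix $\eta>0$. For all large $n$ we have $\re q<M+\eta$ on $R(\mathbf V^n)$ and, by $(*)$, there are $x_0\in\B_X$ and $\mathbf W\leq\mathbf V^n$ with $\re q(\mathbf f(x_0))>M-\eta$ for all $\mathbf f\in\mathbf W$. For each $j$, Lemma~\ref{lem-average} gives open sets $W_j^1,\ldots,W_j^{r_j}\subseteq W_j$ whose average has diameter at most $\eta$. Fix $f_j^i\in W_j^i$. Let $\mathbf f=(f_1,\ldots,f_m)$ be the random tuple obtained by choosing each $f_j$ uniformly among $f_j^1,\ldots,f_j^{r_j}$, independently. The polynomial $p(x)=\EE\,q(\mathbf f(x))$ satisfies $s(p)>M-\eta$.

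By Lemma~\ref{lem-simult}, there are $x\in\B_X$ and $h_j^i\in W_j^i$ with $\re p(x)>M-2\eta$ and $|h_j^i(x)|>1-\eta$ for all $i,j$. By \eqref{eq-small}, $\EE(1-|f_j(x)|)\leq5\eta$ for each $j$. Hence some value $w=\mathbf f(x)\in R(\mathbf V^n)$ satisfies
$$
\bigl(M+\eta-\re q(w)\bigr)+\sum_{j=1}^m(1-|w_j|)\leq(3+5m)\eta,
$$
and all the summands are non-negative. Letting $\eta\to0$ and $n\to\infty$ proves the claim.

In particular $R\cap\TT^m\neq\emptyset$, so the coordinate functionals have norm one on $Y$. By the claim and Proposition~\ref{prop-boundary}$(b)$, $\Sigma(Y)\subseteq\TT^m$. By Proposition~\ref{prop-atom}, the coordinate functionals are atoms in $Y^*$. They are pairwise linearly independent. Indeed, if $w_j=\theta w_k$ on $R$ with $j\neq k$, then $|\theta|=1$, and $\|f_j^n-\theta f_k^n\|\to0$ for any choice of $\mathbf f^n\in\mathbf V^n$. This is impossible, as $\TT\overline{V_j}$ and $\TT\overline{V_k}$ are disjoint and weak$^*$-compact. Now \eqref{eq-L} gives $\max_{w\in R}|\sum_j\lambda_jw_j|=\sum_j|\lambda_j|$ for all scalars $\lambda_j$. So $\DD^m=R\subseteq R(\mathbf V)$.
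\end{proof}

\begin{theorem}\label{thm-l1}
If $X$ has the APDP and does not contain $\ell_1$, then the atoms are dense in $K$. In particular, $X$ is nicely embedded.
\end{theorem}

\begin{proof}
Let $V\subseteq K$ be open. Suppose first that every open subset of $V$ contains two linearly independent extreme points of $\B_{X^*}$. Then every open subset of $V$ contains open sets $U,U'$ with $\TT\overline U\cap\TT\overline{U'}=\emptyset$. We construct $x_n\in\B_X$ and open sets $W_s$, indexed by finite sequences of zeros and ones, with $W_\emptyset=V$, such that the sets $\TT\overline{W_s}$ of each level are pairwise disjoint. Given the sets of level $n-1$, split each of them as above and apply Lemma~\ref{lem-urysohn} to the resulting $2^n$ sets. This gives $x_n\in\B_X$ and open sets $W_{s0},W_{s1}\subseteq W_s$, for $|s|=n-1$, with
$$
\re f(x_n)>\tfrac12\quad(f\in W_{s0}),\qquad\re f(x_n)<-\tfrac12\quad(f\in W_{s1}).
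$$
By compactness, for every sequence of signs $(\epsilon_n)$ there is $f\in K$ with $\epsilon_n\re f(x_n)\geq\frac12$ for all $n$. So $(x_n)$ has no weakly Cauchy subsequence, contrary to the Rosenthal-Dor theorem.

Hence there are an open set $W\subseteq V$ and an extreme point $f\in W$ such that all extreme points in $W$ lie in $\TT f$. Since the extreme points are dense in $K$, we have $W\subseteq\TT f$. So $A(W,\eps)=\{x\in\B_X\colon|f(x)|>1-\eps\}$ for every $\eps>0$. By Theorem~\ref{thmA}$(c)$ and Lemma~\ref{lem-local}, $|f|=1$ on $\Sigma$. Proposition~\ref{prop-atom} shows that $f\in V$ is an atom.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB} and Corollary~\ref{corC}]
In every space, $(e)\Rightarrow(d)$ by Proposition~\ref{prop-nice}, $(d)\Rightarrow(c)\Rightarrow(b)$ by \cite[Proposition~1.3]{CGMM}, and $(b)\Rightarrow(a)$ by the same result and Theorem~\ref{thmA}. Since $\ell_\infty^n$ is nicely embedded, Theorems~\ref{thm-SR} and~\ref{thm-l1} give $(a)\Rightarrow(e)$ and the last assertion of Theorem~\ref{thmB}.

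Let $X$ be infinite-dimensional with the APDP. It fails the RNP by Theorem~\ref{thm-SR}. If it does not contain $\ell_1$, its atoms are norming by Theorem~\ref{thm-l1}. There are then infinitely many of them up to rotations, and $X$ contains $c_0$ by Lemma~\ref{lem-c0}.
\end{proof}

We can also complete the picture of \cite{CMP} on the predual side. The predual of a JBW$^*$-triple $M$ decomposes as $M_*=A\oplus_1N$, where $A^*$ is the atomic part of $M$ and $N^*$ is a JBW$^*$-triple without minimal tripotents \cite{FR}. The space $A$ has the RNP \cite{BG}, and $N$ has the DPr unless it is zero \cite[Theorem~3.2]{BM}.

\begin{corollary}\label{cor-predual}
The predual $M_*=A\oplus_1N$ of a JBW$^*$-triple has the APDP if and only if $\dim A\leq1$. In particular, the predual of a von Neumann algebra has the APDP if and only if the algebra has at most one minimal projection.
\end{corollary}

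\begin{proof}
Suppose that $M_*$ has the APDP and $A\neq\{0\}$. Let $q$ and $y$ be as in Theorem~\ref{thmA}$(b)$ for the space $A$. Given $0<\eps<1$, there are $(a,u)\in\B_{M_*}$ and $\omega\in\TT$ with $\|a+\omega q(a)y\|+\|u\|>2-\eps$. This forces $\|a\|^2\geq|q(a)|>1-\eps$, so $\|u\|<\eps$. Thus $A$ satisfies $(b)$, and $A=\ell_\infty^n$ by Theorem~\ref{thm-SR}. If $n\geq2$, the point $(\frac12,\frac12,0,\ldots,0)$ of the ball of $A^*=\ell_1^n$ is complex extreme but not real extreme, which cannot happen in a JB$^*$-triple.

Conversely, let $\dim A\leq1$. We may assume that $N\neq\{0\}$. Given $(a,u)\in\B_{M_*}$ and $y=(b,w)\in S_{M_*}$, choose $\omega\in\TT$ with $\|a+\omega b\|=\|a\|+\|b\|$. Shvydkoy's lemma \cite[Lemma~3]{Shv} gives a net $u_\alpha\to u$ weakly in $N$ with $\|u_\alpha\|\leq1-\|a\|$ and $\|u_\alpha+\omega w\|\to1-\|a\|+\|w\|$. Then $\|(a,u_\alpha)+\omega y\|\to2$. So every $Q(y,\eps)$ is weakly dense in the ball, and Theorem~\ref{thmA}$(c)$ holds.
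\end{proof}

\begin{remarks}$ $
\begin{enumerate}[$\bullet$]
\item Degree two cannot be lowered to degree one in Theorem~\ref{thmA} or Theorem~\ref{thmB}, as $\ell_1^2$ shows.
\item Some hypothesis on $X$ is needed in Theorem~\ref{thmB}. The space $L_1[0,1]$ has the APDP, and its dual has no atoms.
\item ``Nicely embedded'' cannot be replaced by ``$L_1$-predual'', even for spaces with separable dual. The space
$$
\{(x,y,z)\in c\oplus_\infty c\oplus_\infty c\colon\lim x+\lim y+\lim z=0\}
$$
is nicely embedded, while its dual has numerical index less than one \cite[Example~3.1]{BKMW} and so is not an $L_1$-space.
\end{enumerate}
\end{remarks}

Separable spaces that are strongly regular or do not contain $\ell_1$ are the main examples of the slicely countably determined spaces of \cite{AKMMS}. We close with two questions that our arguments leave open.

\begin{problem}
Is every slicely countably determined complex Banach space with the APDP nicely embedded? Does $n^{(2)}(X)=1$ imply $n^{(k)}(X)=1$ for all $k$ in an arbitrary complex Banach space?
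\end{problem}

\end{document}
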